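\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pg}{\mathbb{P}_g}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathrm{N}_X}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bg}{\boldsymbol{\gamma}}

\title[A Weyl law with power saving]{A Weyl law with power saving \\ for random hyperbolic surfaces of high genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the eigenvalues of the Laplacian in an interval $[a,b]$, on a Weil--Petersson random hyperbolic surface of genus $g$. After division by the area, this number differs from the spectral measure of the hyperbolic plane by $\O(g^{-1/3}\sqrt{b+1})$ in quadratic mean, and we give a tail bound. With high probability, the difference is $\O(g^{-1/4}\sqrt{b+1})$ for all intervals simultaneously. The logarithmic saving in a theorem of Monk is thus replaced by a power of the genus. Bounds on the multiplicities and on the position of each eigenvalue follow.
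\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $X$ is a compact connected oriented hyperbolic surface of genus $g\geq2$. Its area is $\mu_X(X)=4\pi(g-1)$, and $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ are the eigenvalues of its Laplacian. We sample $X$ with the Weil--Petersson probability measure $\Pg$ on the moduli space $\mathcal M_g$. We write $\E_g$ for the expectation and $\|\cdot\|_{m,g}$ for the norm of $L^m(\Pg)$.

The constants $C,c>0$, which may change from line to line, are universal. So are the constants implied by $\O$, unless a subscript says otherwise.

\subsection{Counting the eigenvalues of a random surface}

For $0\leq a\leq b$, let $\N(a,b)$ count the eigenvalues in $[a,b]$ with multiplicity. We compare it to the spectral measure of the hyperbolic plane by setting
\[
\Pi(b)=\int_{\frac14}^{\max(b,\frac14)}\tanh\Big(\pi\sqrt{\lambda-\tfrac14}\Big)\dd\lambda,
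\qquad
R(X,a,b)=\frac{\N(a,b)}{\mu_X(X)}-\frac{\Pi(b)-\Pi(a)}{4\pi}.
\]
The earlier results closest to ours are the following.
\begin{itemize}
\item For a fixed surface, $R(X,0,b)=\O_X(\sqrt b/\log b)$ as $b\to\infty$ \cite{berard}.
\item Monk \cite{monk} proved that, with probability $1-\O(g^{-1/12}(\log g)^{9/8})$, for all $0\leq a\leq b$,
\begin{equation}\label{eq:monk}
-C\sqrt{\frac{b+1}{\log g}}\leq R(X,a,b)\leq C\sqrt{\frac{b+1}{\log g}}\,
\log\bigg(2+(b-a)\sqrt{\frac{\log g}{b+1}}\bigg)^{\frac12}.
\end{equation}
\item The bottom of the spectrum is now much better understood. With high probability, $\lambda_1\geq\frac14-o(1)$ by Anantharaman and Monk \cite{am}, and $\lambda_1\geq\frac14-\O(g^{-c})$ by Hide, Macera and Thomas \cite{hmt}. He, Sun and Wu \cite{hsw} have computed the limit of the expected number of eigenvalues in $(0,\frac14]$. These theorems do not bound $R$ in the bulk.
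\item For random covers of degree $n$ of a fixed surface, Kim and Tao \cite{kt} obtained a remainder $n^{-\alpha}b^{1/2+\varepsilon}$, where $\alpha>0$ depends on $\varepsilon$ and on the genus of the base. They also give a criterion for general models, which yields $g^{-\alpha}b^2$ with $\alpha<\frac1{12}$, and they announce an adaptation to the Weil--Petersson model. We are not aware that it has appeared.
\end{itemize}

\subsection{Main results}

\subsubsection*{Counting functions}

Our bounds involve the quantity
\[
\sigma(b,\eta)=\sqrt{\big(b-\tfrac14\big)_++\eta},
\]
which is at most $\sqrt{b+1}$ when $\eta\leq1$. The first theorem concerns one interval.

\begin{theo}\label{theo:tail}
There is a universal constant $C$ such that, for any $g\geq2$, any $0\leq a\leq b$ and any $\eta\in[g^{-1/3},1]$,
\[
\Pg\Big(|R(X,a,b)|>C\,\eta\,\sigma(b,\eta)\Big)\leq e^{-g\eta^3}.
\]
Moreover, $\|R(X,a,b)\|_{2,g}=\O\big(g^{-1/3}\sigma(b,g^{-1/3})\big)=\O\big(g^{-1/3}\sqrt{b+1}\big)$.
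\end{theo}

The second theorem treats all intervals on a single event, as \eqref{eq:monk} does. Let
\[
\eta_g(b)=\min\bigg\{\Big(\frac{\log(g+b)}{g}\Big)^{\frac13},\ \frac1{\log(g+b)}\bigg\}\leq g^{-\frac14}.
\]

\begin{theo}\label{theo:uniform}
For large enough $g$, there is a set $\mathcal A_g\subset\mathcal M_g$ with $1-\Pg(\mathcal A_g)=\O(g^{-3/2})$ such that, for any $X\in\mathcal A_g$ and any $0\leq a\leq b$,
\[
R(X,a,b)=\O\big(\eta_g(b)\,\sigma(b,\eta_g(b))\big)=\O\big(g^{-\frac14}\sqrt{b+1}\big).
\]
\end{theo}

This improves \eqref{eq:monk} in the whole range of $a$ and $b$. Three regimes are worth noting.
\begin{itemize}
\item For bounded $b$, the remainder is $\O_b((\log g/g)^{1/3})$. The Weyl law therefore holds in every window of $[\frac14,b]$ whose width is large compared to $(\log g/g)^{1/3}$.
\item For $b-\frac14=\O((\log g/g)^{1/3})$, the remainder is $\O((\log g/g)^{1/2})$. For the eigenvalues in $[0,\frac14]$, the first moment estimate of \cite{hsw} is stronger.
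\item For $b\to\infty$, we obtain B\'erard's remainder $\sqrt b/\log b$, with a constant that depends neither on $X\in\mathcal A_g$ nor on $g$.
\end{itemize}

\subsubsection*{Multiplicities and position of the eigenvalues}

The case $a=b$ of Theorem~\ref{theo:uniform} gives the following.

\begin{coro}\label{coro:mult}
For large enough $g$ and $X\in\mathcal A_g$, any eigenvalue $\lambda$ has multiplicity $\O(g\,\eta_g(\lambda)\sqrt{1+\lambda})$.
\end{coro}

For bounded $\lambda$, this is of order $g^{2/3}(\log g)^{1/3}$, to be compared with $g/\sqrt{\log g}$ in \cite{monk} and $g/\log g$ in \cite{glmst}. Next, define $\lambda_j^*\geq\frac14$ by $(g-1)\Pi(\lambda_j^*)=j$.

\begin{coro}\label{coro:jth}
For large enough $g$, any $X\in\mathcal A_g$ and any $j\geq0$,
\[
\max\big(\lambda_j,\tfrac14\big)=\lambda_j^*+\O\bigg(\min\Big\{\Big(\frac{\log(g+j)}g\Big)^{\frac13},g^{-\frac14}\Big\}\sqrt{1+\frac jg}\bigg).
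\]
\end{coro}

\subsubsection*{The method}

We use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{cgtv,cgv}. It was extended to approximate expansions by Magee, Puder and van Handel \cite{mpv}, brought to the Weil--Petersson model in \cite{hmt}, and applied to counting functions in \cite{kt}. The exponent $\frac13$ comes from two further ingredients.

The first is an approximation of the moments of the geometric side of the trace formula. For the $m$-th moment and geodesics of length at most $L$, we obtain a polynomial in $1/g$ of degree $\O(mL)$, which is accurate as soon as $g\geq CmL$. In \cite{hmt}, the genus has to exceed an unspecified power of the degree.

The second is a feedback argument in the genus. The a priori bound required by the polynomial method is taken to be Theorem~\ref{theo:tail} itself, in smaller genus.

\subsubsection*{Perspectives}

For random regular graphs, Huang, McKenzie and Yau \cite{hmy} proved optimal rigidity of the eigenvalues. The analogous statement for surfaces is the following.

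\begin{conj}
For fixed $B,\varepsilon>0$, with probability tending to one, $|R(X,a,b)|\leq g^{-1+\varepsilon}$ for all $0\leq a\leq b\leq B$.
\end{conj}

We do not prove this conjecture. Our argument stops at geodesics of length $g^{1/3}$, because of the condition $g\geq Cq^3/p^2$ in Lemma~\ref{lemm:poly}. This is also the length at which subsurfaces of every fixed Euler characteristic contribute to the edge statistics \cite{hsw}. We expect that going further will require cancellations specific to the bulk.

\subsection*{Organization of the paper}

Section~\ref{sec:vol} describes how ratios of Weil--Petersson volumes depend on the genus. Section~\ref{sec:geod} deduces the polynomial approximation for sums over closed geodesics. Theorem~\ref{theo:tail}, Theorem~\ref{theo:uniform} and Corollary~\ref{coro:jth} are then proved in Sections~\ref{sec:tail}, \ref{sec:uniform} and~\ref{sec:jth} respectively.

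\section{Ratios of Weil--Petersson volumes}\label{sec:vol}

\subsection{Recursions and first bounds}

Let $\chi=2h-2+n\geq1$. We denote by $V_{h,n}(\bx)$ the orbifold volume of the moduli space of surfaces of genus $h$ with $n$ geodesic boundary components of lengths $\bx=(x_1,\dots,x_n)$. We set $V_{h,n}=V_{h,n}(\bz)$ and $V_h=V_{h,0}$, and write $|\bx|$ for the sum of the entries of $\bx$. By Mirzakhani's work \cite{mir07,mir13},
\begin{equation}\label{eq:poly}
V_{h,n}(\bx)=\sum_{\bd\in\mathbb Z_{\geq0}^n}[\bd]_{h,n}\prod_{i=1}^n\frac{(x_i/2)^{2d_i}}{(2d_i+1)!},
\qquad 0\leq[\bd]_{h,n}\leq[\bz]_{h,n}=V_{h,n}.
\end{equation}
In particular, $V_{h,n}\leq V_{h,n}(\bx)\leq e^{|\bx|/2}V_{h,n}$. The coefficients $[\bd]_{h,n}$ are symmetric in $\bd$ and vanish for $|\bd|>3h-3+n$. We set them to zero if an entry of $\bd$ is negative or if $\chi\leq0$.

We need the recursions (Ia), (II) and (III) of \cite[Section 2]{mz}, for $h\geq2$. The first two give
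\begin{align}
[1,0]_{h,2}&=V_{h-1,4}+6\sum_{h_1+h_2=h}V_{h_1,2}V_{h_2,2},\label{eq:R1}\\
4\pi^2\chi\,V_{h,n}&=\sum_{l\geq1}c_l\,[l,\bz]_{h,n+1},
\qquad c_l=\frac{2(-1)^{l-1}l\,\pi^{2l}}{(2l+1)!},\quad\sum_{l\geq1}c_l=1.\label{eq:R2}
\end{align}
For the third, put $a_l=(1-2^{1-2l})\zeta(2l)$ for $l\geq0$, $a_{-1}=0$, and $\alpha_l=a_l-a_{l-1}$. Then $\alpha_l=\O(4^{-l})$ by \cite[Lemma 2.1]{mz}. Subtracting two instances of (III) gives
\begin{equation}\label{eq:R3}
\begin{aligned}
[\bd]_{h,n}-[\bd+\mathbf e_1]_{h,n}
={}&8\sum_{l\geq0}\alpha_l\sum_{i=2}^n(2d_i+1)\,[d_1+d_i+l-1,\bd_{\{2,\dots,n\}\setminus\{i\}}]_{h,n-1}\\
&+16\sum_{l\geq0}\alpha_l\sum_{k_1+k_2=d_1+l-2}[k_1,k_2,\bd_{\{2,\dots,n\}}]_{h-1,n+1}\\
&+16\sum_{l\geq0}\alpha_l\sum_{\substack{k_1+k_2=d_1+l-2\\h_1+h_2=h\\I_1\sqcup I_2=\{2,\dots,n\}}}
[k_1,\bd_{I_1}]_{h_1,|I_1|+1}\,[k_2,\bd_{I_2}]_{h_2,|I_2|+1}.
\end{aligned}
\end{equation}

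Finally, let $W_\chi=(4\pi^2)^\chi(\chi-1)!$. For all $h$ and $n$ with $\chi\geq1$,
\begin{equation}\label{eq:size}
C^{-n-1}\frac{W_\chi}{\sqrt\chi}\leq V_{h,n}\leq C\frac{W_\chi}{\sqrt\chi}.
\end{equation}
For $n\leq3$, this follows from \cite[Theorem 1.2]{mz}. The other cases follow from the inequalities $V_{h,n}\leq V_{h+1,n-2}$, for $n\geq4$, and $V_{h,n+1}\geq c\chi V_{h,n}$ of \cite[Lemma 3.2]{mir13}; see also \cite[(2.20)]{hsw}.

\subsection{Holomorphic approximation}

Mirzakhani and Zograf use these recursions to expand volume ratios one order at a time. Effective versions of their expansion appear in \cite{hmt}, and in \cite{hsw} with coefficients that depend on $g$. We view the same recursions as a single linear system with parameter $g$, and we invert it.

A function on $\{|z|\geq r\}\cup\{\infty\}$ will be called holomorphic if it is continuous there and holomorphic in the interior.

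\begin{prop}\label{prop:vol}
There is a universal integer $K\geq100$ with the following property. Let $D\geq4$ be an integer and $\Omega=\{|z|\geq KD\}\cup\{\infty\}$. For any $j,n\geq0$ with $j+n\leq D$, there is a function $\phi_{j,n}(z,\bx)$, holomorphic in $z\in\Omega$ and polynomial in $\bx\in\R_{\geq0}^n$, such that $|\phi_{j,n}(z,\bx)|\leq2^{j+n+1}e^{|\bx|}$ and, for any integer $g\geq KD$,
\[
\frac{V_{g-j,n}(\bx)}{V_g}\,\frac{W_{2g-2}}{W_{2g-2-2j+n}}=\phi_{j,n}(g,\bx)+\O\big(2^{j+n-D}e^{|\bx|}\big).
\]
\end{prop}

\begin{proof}
We fix $K$ at the end. Until then, it is any integer $K\geq100$, and no implied constant depends on it.

An \emph{index} is a pair $\iota=(j,\bd)$, with $j\geq0$ and $\bd\in\mathbb Z_{\geq0}^n$ for some $n\geq0$. Its \emph{size} is $s(\iota)=j+n+|\bd|$. For $g\geq KD$, we put
\[
u_g(\iota)=\frac{[\bd]_{g-j,n}}{W_\chi}\,\frac{W_{2g-2}}{V_g},\qquad\chi=2(g-j)-2+n,
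\]
so that $u_g(0,\emptyset)=1$. All indices below satisfy $j,n\leq4D$. For these, $u_g(\iota)=\O(1)$ by \eqref{eq:poly} and \eqref{eq:size}. Moreover, for $1\leq i\leq2D$, the quotient
\begin{equation}\label{eq:quot}
\frac{W_{\chi-i}}{W_\chi}=\prod_{r=1}^i\frac1{4\pi^2(\chi-r)}
\end{equation}
is a rational function of $g$, bounded by $(4\pi^2KD)^{-i}$ on $\Omega$.

Let $\mathcal I$ be the finite set of indices of size at most $D$. We say that a sequence $(F_g)_{g\geq KD}$ has \emph{cost} at most $\theta$ if there are holomorphic functions $(t_\iota)_{\iota\in\mathcal I}$ on $\Omega$ such that
\[
\sum_{\iota\in\mathcal I}2^{s(\iota)}\sup_\Omega|t_\iota|\leq\frac\theta K
\qquad\text{and}\qquad
\Big|F_g-\sum_{\iota\in\mathcal I}t_\iota(g)u_g(\iota)\Big|\leq\theta\,2^{-D}\quad\text{for all }g\geq KD.
\]
Costs are homogeneous and countably subadditive. We will use two rules.
\begin{enumerate}
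\item[(a)] If $|F_g|\leq\varepsilon$ for all $g$, then the cost of $F_g$ is at most $2^D\varepsilon$.
\item[(b)] If $t$ is holomorphic on $\Omega$, then $t(g)u_g(\iota)$ has cost $\O(2^{s(\iota)}K\sup_\Omega|t|)$. This is clear if $\iota\in\mathcal I$, and follows from (a) otherwise.
\end{enumerate}

\smallskip\noindent\emph{Step 1: lowering the degrees.}
Let $(j,\bd)$ have size $s\leq3D$, with $n\geq1$. We claim that $u_g(j,\bd)-u_g(j,\bd+\mathbf e_1)$ has cost $\O(2^s)$. We apply \eqref{eq:R3} with $h=g-j$.

For a given $l$, the first two lines contribute $\O(D+l)$ terms, counted with their multiplicities $2d_i+1$. Each one is $\alpha_lW_{\chi-1}/W_\chi$ times some $u_g(\iota')$ with $s(\iota')\leq s+l$. By (b) and \eqref{eq:quot}, their total cost is
\[
\O\Big(\sum_{l\geq0}4^{-l}\,\frac{D+l}{D}\,2^{s+l}\Big)=\O(2^s).
\]

In the third line, the two factors have absolute Euler characteristics $p$ and $\chi-1-p$. Up to a factor $2$, we may assume that the first one is the smaller, so that $p=2h_1-1+|I_1|\leq(\chi-1)/2$. Then $p$ and $I_1$ determine $h_1$. Also $h_1\leq p$, $|I_1|\leq p+1$, and only the values $0\leq k_1<2p$ contribute.

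If $p\leq D$, the number of choices of $I_1$ is at most $\binom{n+p}{p+1}\leq(4D)^{p+1}/(p+1)!$. The first factor does not depend on $g$ and is $\O(W_p)$. We include it in the coefficient, which is then $\O(\alpha_l(p-1)!\,(KD)^{-p-1})$ on $\Omega$ by \eqref{eq:quot}. The index of the second factor has size at most $s+p+l$. By (b), these terms have total cost
\[
\O\bigg(\sum_{l\geq0}4^{-l}\sum_{p=1}^DK\,\frac{(4D)^{p+1}}{(p+1)!}\,\frac{p!}{(KD)^{p+1}}\,2^{s+p+l}\bigg)=\O(2^s).
\]

If $p>D$, there are at most $2^n$ choices of $I_1$. By \eqref{eq:size}, the sum of these terms is
\[
\O\bigg(2^n\sum_{p}\frac{p!\,(\chi-2-p)!}{(\chi-1)!}\bigg)
=\O\bigg(\frac{2^n}{\chi-1}\sum_p\binom{\chi-2}p^{-1}\bigg)=\O(2^nK^{-D}),
\]
because $\binom{\chi-2}p\geq\binom{\chi-2}D\geq K^D$ for $D<p\leq(\chi-1)/2$. Its cost is $\O(2^s)$ by (a), and the claim is proved.

By symmetry and telescoping, $u_g(j,\bd)-u_g(j,\bz_n)$ also has cost $\O(2^s)$, where $\bz_n$ is the zero vector of length $n$.

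\smallskip\noindent\emph{Step 2: removing a boundary component.}
Let $j+n+1\leq2D$. Since $W_{\chi+1}=4\pi^2\chi W_\chi$, equation \eqref{eq:R2} reads
\[
u_g(j,\bz_n)-u_g(j,\bz_{n+1})=\sum_{l\geq1}c_l\big(u_g(j,(l,\bz_n))-u_g(j,\bz_{n+1})\big).
\]
The $l$-th term has cost $\O(|c_l|2^{j+n+l})$, by Step 1 if $l\leq D$ and by (a) if $l>D$. The left hand side therefore has cost $\O(2^{j+n})$.

\smallskip\noindent\emph{Step 3: changing the genus.}
Let $j\leq D$, $h=g-j$ and $\chi=2h$. By \eqref{eq:R1}, the difference $u_g(j,(1,0))-u_g(j+1,\bz_4)$ is a sum over $h_1+h_2=h$, in which we may assume $p=2h_1\leq\chi/2$.

A term with $p\leq D$ is a multiple of $u_g(j+h_1,\bz_2)$. Its coefficient is a constant times $V_{h_1,2}W_{\chi-p}/W_\chi$, and is $\O(K^{-p})$ on $\Omega$. The terms with $p>D$ add up to
\[
\O\bigg(\frac1{\chi-1}\sum_p\binom{\chi-2}{p-1}^{-1}\bigg)=\O(K^{-D}).
\]
By (b) and (a), the difference has cost $\O(2^j)$.

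\smallskip\noindent\emph{Step 4: solving the system.}
Let $\iota=(j,\bd)\in\mathcal I$. Steps 1 and 2 lead from $\iota$ to $(j,\emptyset)$, at cost $\O(2^{s(\iota)})$. For $0\leq i<j$, the three steps lead from $(i+1,\emptyset)$ to $(i,\emptyset)$ through $(i+1,\bz_4)$, $(i,(1,0))$ and $(i,\bz_2)$, at cost $\O(2^i)$. Hence $u_g(\iota)-1$ has cost at most $C_12^{s(\iota)}$, with $C_1$ independent of $K$. We now fix $K\geq2C_1$.

Equip $\mathbb C^{\mathcal I}$ with the norm $\|v\|=\max_\iota2^{-s(\iota)}|v_\iota|$, and let $\mathbf1=(1,\dots,1)$. We have shown that
\[
u_g=\mathbf1+T(g)u_g+e_g,
\]
where the matrix $T$ is holomorphic on $\Omega$ with operator norm at most $\frac12$, and $\|e_g\|\leq C_12^{-D}$. The vector $\varphi(z)=(\mathrm{Id}-T(z))^{-1}\mathbf1$ is holomorphic on $\Omega$, and satisfies $\|\varphi(z)\|\leq2$ and $\|u_g-\varphi(g)\|\leq2C_12^{-D}$.

Set $\varphi_\iota=0$ for $\iota\notin\mathcal I$. Then $u_g(j,\bd)=\varphi_{(j,\bd)}(g)+\O(2^{j+n+|\bd|-D})$ for every $\bd$. We define $\phi_{j,n}$ by substituting $\varphi_{(j,\bd)}(z)$ for $[\bd]_{h,n}$ in \eqref{eq:poly}. Both estimates follow from $\sum_d2^d(x/2)^{2d}/(2d+1)!\leq e^x$.
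\end{proof}

\section{Moments of sums over closed geodesics}\label{sec:geod}

\subsection{Multicurves}

A \emph{multicurve} is a non-empty set of disjoint simple closed geodesics. Its \emph{pieces} are the components of its complement.

Consider a mapping class group orbit of ordered oriented multicurves $\beta$ with $n$ components, whose pieces have signatures $(g_i,n_i)$. Mirzakhani's integration formula \cite[Theorem 7.1]{mir07} states that, for $F\geq0$,
\begin{equation}\label{eq:mirz}
\E_g\sum_\beta F(\ell(\beta))=\frac{c_*}{V_g}\int_{\R_{>0}^n}F(\bx)\prod_iV_{g_i,n_i}(\bx^{(i)})\;x_1\cdots x_n\dd\bx.
\end{equation}
Here $\ell(\beta)$ is the vector of lengths, $\bx^{(i)}$ lists the boundary lengths of the $i$-th piece, and $c_*\leq C^n$ is a symmetry factor.

We need to sum this over all orbits, with $n$ possibly comparable to $g$. A related estimate, for much smaller $n$, is \cite[Lemma 2.8]{hhmtwz}.

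\begin{lemm}\label{lemm:multi}
Let $1\leq n\leq3g-3$, and let $F\geq0$ be symmetric and supported in $\{|\bx|\leq T\}$. Summing over all multicurves with $n$ components,
\[
\E_g\sum_\beta F(\ell(\beta))\leq\Big(\frac{Cg}n\Big)^{8n}e^T\int F(\bx)\,x_1\cdots x_n\dd\bx.
\]
Let $J$ be an integer with $2n\leq J\leq g/4$. If the sum is restricted to multicurves whose pieces all have genus less than $g-J$, the bound can be multiplied by $(J/g)^J$.
\end{lemm}

\begin{proof}
By \eqref{eq:mirz}, it is enough to bound $\frac1{n!V_g}\sum\prod_iV_{g_i,n_i}$, where the sum runs over the orbits of ordered oriented multicurves. An orbit is determined by the partition of the $2n$ sides of the curves among the pieces, together with the genera of the pieces.

Suppose there are $p$ pieces. Then $p\leq\min(n+1,2g)$. The total genus $\bar g=\sum g_i=g-1+p-n$ lies in $[g-n,g]$. We order the pieces, which counts each orbit $p!$ times. There are at most $4^n$ choices for $(n_i)$, at most $(3g)^p/p!$ choices for $(g_i)$, and $(2n)!/\prod n_i!$ ways to distribute the sides.

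By \eqref{eq:size},
\[
\frac{\prod_iV_{g_i,n_i}}{V_g}\leq C^ng^{\frac32}\,\frac{\prod_i(2g_i+n_i)!}{(2g-2)!}.
\]
Put $\theta=\prod_i(2g_i)!/(2\bar g)!\leq1$. We have $\prod_i\binom{2g_i+n_i}{n_i}\leq\binom{2\bar g+2n}{2n}$ and $2\bar g+2n=2g-2+2p$, so
\[
\frac{(2n)!}{\prod_in_i!}\prod_i(2g_i+n_i)!\leq\theta\,(2\bar g+2n)!\leq\theta\,(2g-2)!\,(6g)^{2p}.
\]
Using also $1/n!\leq2^p/p!$, the quantity to be bounded is at most
\[
C^ng^{\frac32}\,(\max\theta)\sum_{p\leq2n}\Big(\frac{(Cg)^p}{p!}\Big)^3\leq\Big(\frac{Cg}n\Big)^{8n}\max\theta.
\]

In the restricted case, each $g_i$ is at most $\bar g-J/2$. The $g_i$ can then be split into two groups, each of sum at least $J/2$. Indeed, either some $g_i$ is at least $J/2$ and forms a group by itself, or we add them up until the sum first reaches $J/2$. It follows that $\theta\leq\binom{2\bar g}J^{-1}\leq(J/g)^J$.
\end{proof}

Let $\mathcal P(X)$ be the set of primitive oriented closed geodesics, and let
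\[
\Theta_L(X)=\sum_{\gamma\in\mathcal P(X),\ \ell_\gamma\leq L}\Big(1+\log_+\frac1{\ell_\gamma}\Big).
\]
This sum has $\O(ge^L)$ terms, and the primitive geodesics of length at most $1$ are simple and disjoint \cite[Lemma 6.6.4 and Theorem 4.1.6]{buser}.

\begin{lemm}\label{lemm:theta}
For $g\geq2$, $L\geq1$ and any integer $m\geq1$, we have $\|\Theta_L\|_{m,g}=\O((g+m)e^L)$.
\end{lemm}

\begin{proof}
Let $S$ be the sum of $\log(1/\ell)$ over the unoriented primitive geodesics of length $\ell\leq1$. Lemma~\ref{lemm:multi}, with $F(\bx)=\prod_ix_i^{-1}\mathbf1_{x_i\leq1}$, gives
\[
\E_g\,e^S\leq1+\sum_{n\leq3g-3}(Cg/n)^{8n}e^n\leq e^{C'g}
\]
for a universal $C'$. Hence $\E_g(S-C'g)_+^m\leq m!$, and $\|S\|_{m,g}=\O(g+m)$. We conclude using $\Theta_L\leq2S+Cge^L$.
\end{proof}

\subsection{Polynomial approximation}

\begin{prop}\label{prop:approx}
There is a universal integer $C_2\geq1$ with the following property. Let $m,L\geq1$ be integers. Let $F$ be a measurable real function which vanishes on $(L,\infty)$ and satisfies $|F(\ell)|\leq1+\log_+(1/\ell)$. Put $G(X)=\sum_{\gamma\in\mathcal P(X)}F(\ell_\gamma)$. There is a real polynomial $P$ of degree at most $C_2mL$ such that
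\[
\big|\E_g[G^m]-P(1/g)\big|\leq(ge^{-L})^m\qquad\text{for all }g\geq C_2mL.
\]
\end{prop}

\begin{proof}
Let $\Lambda=mL$, $J=A\Lambda$, $D=B\Lambda$ and $g_0=KD$. The universal integers $A\geq16$ and $B\geq A+4$ will be chosen in this order. Assume $g\geq g_0$, so that $g\geq100J$. We expand $G^m$ as a sum over tuples $\bg=(\gamma_1,\dots,\gamma_m)$ of geodesics of length at most $L$.

\smallskip\noindent\emph{Step 1: the filled subsurface.}
We use a standard construction, as in \cite{wx}. Take a thin regular neighbourhood of $\bigcup\gamma_i$, and add to it the components of its complement that are discs. Let $\beta(\bg)$ be the set of geodesics homotopic to the boundary curves of the resulting subsurface. Its total length is at most $2\Lambda$.

An annular component of this subsurface comes from a simple $\gamma_i$, which then belongs to $\beta(\bg)$. The other components correspond to pieces of $\beta(\bg)$, which we call \emph{filled}. They contain the remaining $\gamma_i$.

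These geodesics cut the filled pieces into discs and into annuli adjacent to $\beta(\bg)$. The area of each such region is at most the length of the part of its boundary that lies in $\bigcup\gamma_i$. For a disc, this is the isoperimetric inequality. For an annulus, it is the divergence theorem applied to $\tanh\rho\,\partial_\rho$, in Fermi coordinates around the boundary geodesic.

The filled pieces therefore have total area at most $2\Lambda$. By Gauss--Bonnet, they have at most $3\Lambda/\pi$ boundary components. So $\beta(\bg)$ is a multicurve with at most $2\Lambda$ components.

\smallskip\noindent\emph{Step 2: tuples without a large piece.}
Let $\mathcal B$ be the event that, for some tuple, all the pieces of $\beta(\bg)$ have genus less than $g-J$. By Lemma~\ref{lemm:multi}, and since $g/J\geq100$,
\[
\Pg(\mathcal B)\leq\sum_{n\leq2\Lambda}\Big(\frac{Cg}n\Big)^{8n}\Big(\frac Jg\Big)^Je^{2\Lambda}\frac{(2\Lambda)^{2n}}{(2n)!}
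\leq\Big(\frac{Cg}\Lambda\Big)^{16\Lambda}\Big(\frac Jg\Big)^J
\leq\big((CA)^{16}100^{16-A}\big)^\Lambda.
\]
By Cauchy--Schwarz and Lemma~\ref{lemm:theta}, such tuples contribute at most
\[
\|\Theta_L\|_{2m,g}^m\,\Pg(\mathcal B)^{\frac12}\leq g^me^{C\Lambda}\,\Pg(\mathcal B)^{\frac12}
\]
to $\E_g[G^m]$ in absolute value. We fix $A$ so that this is at most $\frac13g^me^{-\Lambda}$. The constants below do not depend on $B$.

\smallskip\noindent\emph{Step 3: integration over the large piece.}
Every other tuple has a piece $Y$ of genus $g-j$ with $j\leq J$. This piece is unique because $2(g-J)>g$, and its area is too large for it to be filled. It has $n\leq4\Lambda$ boundary components, whose lengths satisfy $|\bx|\leq4\Lambda$. We call $(j,n)$ the \emph{class} of the tuple.

To sum over one class, we choose $Y$ first and $\bg$ second. The set $Q=X\setminus Y$ is a disjoint union of surfaces with geodesic boundary and of closed geodesics along which $Y$ is glued to itself. Its Euler characteristic is $-k$, where $k=2j-n\geq0$. The finite list of possible topological types of $Q$ does not depend on $g$, and each type gives one mapping class group orbit of subsurfaces $Y$.

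The tuples attached to $Y$ are those contained in $Q$ for which $\beta(\bg)$ contains all the boundary geodesics of $Y$. This condition and the lengths $\ell_{\gamma_i}$ depend only on the metric of $Q$.

We now unfold along $\partial Y$, as in the proof of \eqref{eq:mirz}; this form of the formula is also used in \cite{am,hmt}. The Weil--Petersson measure is the product of those of $Y$ and $Q$ and of the length-twist measures on $\partial Y$. The twists integrate to the product of the lengths, and the moduli of $Y$ integrate to $V_{g-j,n}(\bx)$. The symmetry factor depends only on the type of $Q$, because $Y$ has genus at least $3$ and all permutations of its boundary components are realized by homeomorphisms.

Hence there is a positive measure $\nu_{j,n}$ on $(0,L]^m\times\{|\bx|\leq4\Lambda\}$, \emph{independent of $g\geq g_0$}, such that
\begin{equation}\label{eq:class}
\E_g\sum_{\bg\text{ of class }(j,n)}\ \prod_iF(\ell_{\gamma_i})=\int\prod_iF(\ell_i)\,\frac{V_{g-j,n}(\bx)}{V_g}\dd\nu_{j,n}.
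\end{equation}
The same formula holds for $|F|$.

\smallskip\noindent\emph{Step 4: the mass of the measures.}
Let
\[
M_{j,n}=\int\prod_i|F(\ell_i)|\dd\nu_{j,n},\qquad\rho_k(z)=\prod_{r=1}^k\frac1{4\pi^2(2z-2-r)}.
\]
Then $\rho_k(g)=W_{2g-2-k}/W_{2g-2}$. Since $k\leq2J$, we have $|\rho_k(z)|\leq\rho_k(g_0)$ for $|z|\geq g_0$.

By \eqref{eq:size}, $V_{g_0-j,n}(\bx)/V_{g_0}\geq C^{-n-2}\rho_k(g_0)$. Applying \eqref{eq:class} to $|F|$ in genus $g_0$, and then Lemma~\ref{lemm:theta}, we get
\begin{equation}\label{eq:mass}
\sum_{j,n}\rho_{2j-n}(g_0)M_{j,n}\leq e^{C\Lambda}\,\E_{g_0}[\Theta_L^m]\leq g_0^me^{C\Lambda}.
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
All classes satisfy $j+n\leq(A+4)\Lambda\leq D$. With the notation of Proposition~\ref{prop:vol}, put
\[
\Phi(z)=\sum_{j,n}\rho_{2j-n}(z)\int\prod_iF(\ell_i)\,\phi_{j,n}(z,\bx)\dd\nu_{j,n}.
\]
By \eqref{eq:mass}, $\Phi$ is holomorphic on $\Omega$ and bounded there by $g_0^me^{C\Lambda}$. For the same reason, the sum of \eqref{eq:class} over all classes differs from $\Phi(g)$ by at most $g_0^me^{C\Lambda}2^{-D}$. We fix $B$ so that this is at most $\frac13g_0^me^{-\Lambda}$.

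Let $P$ be the real part of the Taylor polynomial of degree $q$ of $x\mapsto\Phi(1/x)$ at $0$. By Cauchy's estimates, $|\operatorname{Re}\Phi(g)-P(1/g)|\leq g_0^me^{C\Lambda}2^{-q}$ for $g\geq2g_0$. If $q$ is a large enough universal multiple of $\Lambda$, this is also at most $\frac13g_0^me^{-\Lambda}$. Adding the three errors proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{theo:tail}}\label{sec:tail}

\subsection{Trace formula, test function and sketch of the proof}

\subsubsection*{The trace formula}

Write $\lambda_j=\frac14+r_j^2$. Let $h$ be even, holomorphic in the strip $|\operatorname{Im}r|\leq1$, and bounded there by a multiple of $(1+|r|)^{-3}$. Let $\hat h(u)=\frac1{2\pi}\int_\R h(r)e^{-iru}\dd r$. Selberg's trace formula \cite[Theorem 9.5.3]{buser} states that
\begin{equation}\label{eq:selberg}
\sum_{j\geq0}h(r_j)=(g-1)\int_{\frac14}^\infty h\Big(\sqrt{\lambda-\tfrac14}\Big)\dd\Pi(\lambda)+\sum_{\gamma\in\mathcal P(X)}F(\ell_\gamma),
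\qquad F(\ell)=\sum_{n\geq1}\frac{\ell\,\hat h(n\ell)}{2\sinh(n\ell/2)}.
\end{equation}

\subsubsection*{The test function}

We work in the variable $v=\sqrt\lambda$, so that the test function stays bounded on the small eigenvalues. Fix an even Schwartz function $\psi\geq0$ of integral $1$, whose Fourier transform is supported in $[-1,1]$. Let $\omega$ be a large constant multiple of $\psi*(1+|\cdot|)^{-4}$. On $\R$, the function $\omega(y)$ is comparable to $(1+|y|)^{-4}$, and $\omega'=\O(\omega)$.

For $b=\kappa^2$ with $\kappa\geq0$, and $L\geq1$, define
\[
H^\pm(v)=\int_{L(v-\kappa)}^{L(v+\kappa)}\psi(y)\dd y\pm\big(\omega(L(v-\kappa))+\omega(L(v+\kappa))\big).
\]
For $v\geq0$, the integral differs from $\mathbf1_{[0,\kappa]}(v)$ by at most $2\int_{L|v-\kappa|}^\infty\psi$. Hence, on $[0,\infty)$,
\begin{equation}\label{eq:H}
H^-\leq\mathbf1_{[0,\kappa]}\leq H^+,\qquad
\big|H^\pm(v)-\mathbf1_{[0,\kappa]}(v)\big|+\frac{|(H^\pm)'(v)|}L=\O\big((1+L|v-\kappa|)^{-4}\big).
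\end{equation}

The functions $H^\pm$ are even and entire, and are $\O_{\kappa,L}(e^{L|\operatorname{Im}v|}(1+|\operatorname{Re}v|)^{-4})$. The same is true of $h^\pm(r)=H^\pm(\sqrt{r^2+1/4})$, because one of the two square roots is within $\frac12$ of $r$. So \eqref{eq:selberg} applies to $h^\pm$, and a shift of contour shows that $\hat h^\pm$ is supported in $[-L,L]$.

By \eqref{eq:H}, the $L^1$-norm of $h^\pm$ on $\R$ is $\O(1+\kappa)$ and its total variation is $\O(1)$. Therefore $\hat h^\pm(u)=\O(\min(1+\kappa,1/|u|))$. It follows that the corresponding functions $F^\pm$ vanish on $(L,\infty)$ and satisfy
\begin{equation}\label{eq:F}
F^\pm(\ell)=\O\Big((1+\kappa)\big(1+\log_+\tfrac1\ell\big)\Big),\qquad F^\pm(\ell)=\O(1/\ell).
\end{equation}
We put $G^\pm(X)=\sum_{\gamma\in\mathcal P(X)}F^\pm(\ell_\gamma)$.

\subsubsection*{Sketch of the proof}

Let $E(b)=\N(0,b)-(g-1)\Pi(b)=\mu_X(X)R(X,0,b)$. The argument has three steps.
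\begin{itemize}
\item The trace formula bounds $E$ in terms of $G^\pm$, and $G^\pm$ in terms of $E$ (Section~\ref{sec:integral}).
\item An inequality on polynomials transfers bounds on the $m$-th moment of $G^\pm$ from genus about $mL^3$ to any larger genus (Section~\ref{sec:geometric}).
\item If $mL^3$ is a small fraction of $g$, the two facts combine into a contraction (Section~\ref{sec:feedback}).
\end{itemize}

\subsection{The integral term}\label{sec:integral}

We record two elementary inequalities. For $b=\kappa^2$, $v\geq0$, $L\geq1$ and $0<\eta\leq2$,
\begin{equation}\label{eq:sigma}
\sigma(v^2,1/L)=\O\big((1+L|v-\kappa|)\,\sigma(b,1/L)\big),\qquad1+\kappa=\O\big(\eta^{-\frac12}\sigma(b,\eta)\big).
\end{equation}
The second is checked separately for $\kappa\leq1$ and $\kappa\geq1$. In the same way, $\kappa/L=\O(\sigma(b,1/L)^2)$. The first then follows from $v^2\leq b+2\kappa|v-\kappa|+|v-\kappa|^2$.

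\begin{lemm}\label{lemm:two}
For any surface $X$ of genus $g$, any $b\geq0$ and any $L\geq1$,
\begin{align}
|E(b)|&\leq|G^+|+|G^-|+C\,\frac gL\,\sigma(b,1/L),\label{eq:EG}\\
G^\pm&=-\int_0^\infty(H^\pm)'(v)\,E(v^2)\dd v.\label{eq:GE}
\end{align}
\end{lemm}

\begin{proof}
The trace formula says that $G^\pm=\sum_jH^\pm(\sqrt{\lambda_j})-(g-1)\int H^\pm(\sqrt\lambda)\dd\Pi(\lambda)$. Writing $H^\pm(v)=-\int_v^\infty(H^\pm)'$ and using Fubini's theorem gives \eqref{eq:GE}.

By \eqref{eq:H}, $\N(0,b)$ lies between the two spectral sums. The density of $\dd\Pi(v^2)$ with respect to $\mathrm dv$ is $\O(\sigma(v^2,1/L))$. So \eqref{eq:H} and \eqref{eq:sigma} show that both integrals equal $\Pi(b)+\O(\sigma(b,1/L)/L)$, which proves \eqref{eq:EG}.
\end{proof}

\subsection{The geometric term}\label{sec:geometric}

The next lemma is a weighted variant of the interpolation inequality of \cite{cgv}, where a polynomial of degree $q$ is sampled at the points $1/g'$ with $g'\geq Cq$. We give a direct proof.

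\begin{lemm}\label{lemm:poly}
There is a universal constant $C_3$ with the following property. Let $1\leq p\leq q$ and $g\geq C_3q^3/p^2$ be integers. Let $P$ be a real polynomial of degree at most $q$, such that $|P(1/g')|\leq(g')^p$ for all integers $g'\in[100q,g]$. Then
\[
|P(1/g)|\leq(C_3q^3/p^2)^p.
\]
\end{lemm}

\begin{proof}
We use Chebyshev's bound: a polynomial of degree at most $d$ which is bounded by $1$ on $[-1,1]$ is bounded by $\min(e^{d\sqrt{2y}},(2+2y)^d)$ at $\pm(1+y)$, for $y\geq0$. We may assume $P\neq0$. Let
\[
\delta=\frac1{100q},\qquad x_0=\frac{\delta p^2}{2q^2},\qquad U(x)=x^p\Big(1-\frac x\delta\Big)^{14q}P(x),\qquad S=\max_{[0,\delta]}|U|.
\]
We take $C_3=800e^{44}$, so that $C_3q^3/p^2=4e^{44}/x_0$.

The polynomial $x^{-p}U$ has degree at most $15q$ and is bounded by $Sx_0^{-p}$ on $[x_0,\delta]$. By Chebyshev's bound with $y\leq2p^2/q^2$, it is bounded by $Sx_0^{-p}e^{30p}$ on $[0,x_0]$. On that interval, $(1-x/\delta)^{-14q}\leq e^{14p}$. Hence
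\begin{equation}\label{eq:extra}
|P|\leq S\,(e^{44}/x_0)^p\qquad\text{on }[0,x_0].
\end{equation}
It remains to prove that $S\leq2$.

Let $S_0$ be the maximum of $|x^pP|$ on $[0,\delta/4]$, so that $S\geq(3/4)^{14q}S_0$. On $[\delta/2,\delta]$, Chebyshev's bound gives $|U|\leq2^{-14q}14^{2q}S_0$. This is less than $S$, because $(3/2)^{14}>196$. So the maximum $S$ is attained at a point $x_*\in(0,\delta/2)$.

Let $g'=\lceil1/x_*\rceil\geq200q$. Then
\[
0\leq\sqrt{x_*}-\sqrt{1/g'}\leq\tfrac12(g'-1)^{-\frac32}\leq\tfrac12\delta^{\frac32}.
\]
In the parametrization $x=\delta\sin^2t$, the points $x_*$ and $1/g'$ thus correspond to angles in $[0,\frac\pi4]$ at distance at most $\delta$. The trigonometric polynomial $U(\delta\sin^2t)$ has degree at most $32q$. By Bernstein's inequality,
\[
|U(1/g')|\geq(1-32q\delta)S\geq S/2.
\]
If we had $g'>g$, then \eqref{eq:extra} would give $|U(1/g')|\leq4^{-p}S$, a contradiction. So $g'\leq g$, and the hypothesis gives $|U(1/g')|\leq1$. Hence $S\leq2$.
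\end{proof}

\subsection{The moment estimate}\label{sec:feedback}

\begin{prop}\label{prop:moment}
Let $g\geq2$, let $m$ be an even integer with $2\leq m\leq2g$, and let $\eta=(m/g)^{1/3}$. For any $b\geq0$,
\[
\|E(b)\|_{m,g}=\O\big(g\,\eta\,\sigma(b,\eta)\big).
\]
\end{prop}

\begin{proof}
We fix $m$ and let the genus vary, with $g\geq\max(2,m/2)$. Define
\[
Z_g=\sup_{b\geq0}\frac{\|E(b)\|_{m,g}}{g\,\eta\,\sigma(b,\eta)},\qquad M_g=\max_{g'\leq g}Z_{g'}.
\]
Equation \eqref{eq:EG} with $L=1$, together with \eqref{eq:F} and Lemma~\ref{lemm:theta}, gives $\|E(b)\|_{m,g}=\O(g(1+\kappa))$. By \eqref{eq:sigma}, $Z_g=\O(\eta^{-3/2})$. In particular, $M_g$ is finite.

We shall prove that, for any small enough $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:contract}
Z_g\leq C\varepsilon M_g+C\varepsilon^{-\frac32},
\end{equation}
with $C$ independent of $\varepsilon$, $g$ and $m$. The proposition follows. Indeed, fix $\varepsilon$ with $C\varepsilon\leq\frac12$. Since $M_g$ is non-decreasing, \eqref{eq:contract} implies $M_g\leq\frac12M_g+C\varepsilon^{-3/2}$.

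If $\eta\geq\varepsilon$, then \eqref{eq:contract} is already proved. Otherwise, let $L=\lfloor\varepsilon/\eta\rfloor\geq1$, so that $\varepsilon/2\leq L\eta\leq\varepsilon$. Put $p=m/2$ and $q=C_2mL$. Then
\begin{equation}\label{eq:cube}
q^3/p^2=4C_2^3mL^3\leq4C_2^3\varepsilon^3g.
\end{equation}
So the condition $g\geq C_3q^3/p^2$ holds if $\varepsilon$ is below a universal threshold.

Fix $b=\kappa^2$, and let $G$ be either of the sums $G^\pm$ built from $b$ and $L$. Set
\[
\Psi=\sqrt g\,\eta\,\sigma(b,1/L).
\]
We now vary the genus $g'\in[100q,g]$, keeping the test function fixed. Let $\eta'=(m/g')^{1/3}$. The quantity
\[
g'\big(\eta'\sigma(v^2,\eta')\big)^2=m^{\frac23}(g')^{\frac13}\big(v^2-\tfrac14\big)_++m
\]
is non-decreasing in $g'$. Since $\eta\leq1/L$, it follows that
\[
\|E(v^2)\|_{m,g'}\leq M_g\sqrt{g'g}\;\eta\,\sigma(v^2,1/L).
\]
We insert this into \eqref{eq:GE}. By Minkowski's inequality, \eqref{eq:H} and \eqref{eq:sigma},
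\begin{equation}\label{eq:apriori}
\|G\|_{m,g'}\leq CM_g\Psi\sqrt{g'}.
\end{equation}

By \eqref{eq:F}, Proposition~\ref{prop:approx} applies to $G/(C(1+\kappa))$. It gives a polynomial $P$ of degree at most $q$ such that, for the same values of $g'$,
\begin{equation}\label{eq:error}
\big|\E_{g'}[G^m]-P(1/g')\big|^{\frac1m}\leq C(1+\kappa)\,g'e^{-L}\leq C\varepsilon^{-1}\Psi\sqrt{g'}.
\end{equation}
The last inequality uses $g'\leq\sqrt{g'g}$, $1+\kappa=\O(\sqrt L\,\sigma(b,1/L))$, and $\sqrt Le^{-L}=\O(1/L)=\O(\eta/\varepsilon)$.

Together, \eqref{eq:apriori} and \eqref{eq:error} give
\[
|P(1/g')|\leq\big(C(M_g+\varepsilon^{-1})\Psi\big)^m(g')^p\qquad\text{for }100q\leq g'\leq g.
\]
Lemma~\ref{lemm:poly} and \eqref{eq:cube} then give
\[
|P(1/g)|^{\frac1m}\leq C(M_g+\varepsilon^{-1})\Psi\sqrt{\varepsilon^3g}.
\]
Using \eqref{eq:error} again at $g'=g$, we obtain
\[
\|G\|_{m,g}\leq C\big(\varepsilon^{\frac32}M_g+\varepsilon^{-1}\big)\,g\,\eta\,\sigma(b,1/L).
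\]
By \eqref{eq:EG} and $1/L\leq2\eta/\varepsilon$, the same bound holds for $\|E(b)\|_{m,g}$. Finally, $\sigma(b,1/L)\leq(2/\varepsilon)^{1/2}\sigma(b,\eta)$, and \eqref{eq:contract} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:tail}]
For $a>0$,
\begin{equation}\label{eq:ab}
\mu_X(X)R(X,a,b)=E(b)-\lim_{a'\uparrow a}E(a'),
\end{equation}
and for $a=0$ the last term is absent. By Fatou's lemma, the bound of Proposition~\ref{prop:moment} also holds for $\mu_X(X)R(X,a,b)$. The case $m=2$ is the second assertion of the theorem.

Given $\eta\in[g^{-1/3},1]$, let $m$ be the smallest even integer such that $m\geq g\eta^3$. Then $m\leq\min(2g,3g\eta^3)$, and so $\|R(X,a,b)\|_{m,g}=\O(\eta\,\sigma(b,\eta))$. By Markov's inequality, $|R(X,a,b)|$ exceeds $e$ times this norm with probability at most $e^{-m}\leq e^{-g\eta^3}$.
\end{proof}

\section{Proof of Theorem~\ref{theo:uniform}}\label{sec:uniform}

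For $i\geq0$, put $b_i=(i/g)^2$ and $\tau_i=(3\log(g+b_i)/g)^{1/3}$. Let $\mathcal A_g$ be the set of surfaces such that:
\begin{itemize}
\item every closed geodesic has length at least $1/g$;
\item $|R(X,0,b_i)|\leq C\tau_i\,\sigma(b_i,\tau_i)$ for every $i$ with $\tau_i\leq1$, where $C$ is the constant of Theorem~\ref{theo:tail}.
\end{itemize}
The first condition fails with probability $\O(g^{-2})$ by \cite[Theorem 4.2]{mir13}. The second fails with probability at most
\[
\sum_{i\geq0}(g+b_i)^{-3}\leq g^{-3}+g\int_0^\infty(g+y^2)^{-3}\dd y=\O(g^{-\frac32}).
\]
Let $g$ be large, $X\in\mathcal A_g$, $b=\kappa^2$ and $u=\log(g+b)$. We first bound $R(X,0,b)$.

\subsubsection*{The case $u\leq g^{1/4}$}

Here $\eta_g(b)=(u/g)^{1/3}$. Choose $i$ such that $b_i\leq b<b_{i+1}$. Both $\tau_i$ and $\tau_{i+1}$ are $\O(\eta_g(b))$, and hence at most $1$. Since $\N(0,\cdot)$ is non-decreasing and $0\leq\Pi'\leq1$,
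\[
|R(X,0,b)|\leq|R(X,0,b_i)|+|R(X,0,b_{i+1})|+(b_{i+1}-b_i).
\]
We have $b_{i+1}-b_i=\O((1+\kappa)/g)$. Using the second part of \eqref{eq:sigma}, all three terms are $\O(\eta_g(b)\sigma(b,\eta_g(b)))$.

\subsubsection*{The case $u>g^{1/4}$}

Here $\eta_g(b)=1/u$, and $b\geq e^u/2$ because $g<u^4$. We take $L=u/4$ and argue deterministically, as in \cite{berard}. There are $\O(ge^L)$ primitive geodesics of length at most $L$, and each has length at least $1/g$. The second bound in \eqref{eq:F} therefore gives $G^\pm=\O(g^2e^L)$. By \eqref{eq:EG},
\[
R(X,0,b)=\O\Big(\frac{\sqrt b}u+ge^L\Big)=\O\Big(\frac{\sqrt b}u+u^4e^{u/4}\Big)=\O\Big(\frac{\sqrt b}u\Big),
\]
which is the required bound.

\subsubsection*{General intervals}

The function $b\mapsto\eta_g(b)\sigma(b,\eta_g(b))$ is continuous. It is increasing in the first range. In the second, it is comparable to the increasing function $e^{u/2}/u$. Its value at any $a\leq b$ is thus at most a constant times its value at $b$, and \eqref{eq:ab} completes the proof. \qed

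\section{Proof of Corollary~\ref{coro:jth}}\label{sec:jth}

Let $\lambda=\max(\lambda_j,\frac14)$ and $\eta=\eta_g(\lambda)$. We have $j\leq\N(0,\lambda)$. Moreover, either $\Pi(\lambda)=0$, or $\lambda=\lambda_j$ and $j\geq\N(0,\lambda)-\N(\lambda,\lambda)$. In both cases, Theorem~\ref{theo:uniform} gives
\[
|\Pi(\lambda)-\Pi(\lambda_j^*)|=\O(\eta\,\sigma(\lambda,\eta)).
\]

Put $y=\max(\lambda,\lambda_j^*)$ and $\delta=|\lambda-\lambda_j^*|\leq y-\frac14$. Integrating $\Pi'$ over $[y-\delta/2,y]$ shows that
\[
|\Pi(\lambda)-\Pi(\lambda_j^*)|\geq c\,\delta\sqrt{\frac{y-1/4}y}.
\]
If $\delta\geq\eta$, then $\sigma(\lambda,\eta)\leq\sqrt{2(y-1/4)}$, and the two displays give $\delta=\O(\eta\sqrt y)$. This is also true if $\delta<\eta$, since $y\geq\frac14$.

As $\eta\leq g^{-1/4}$, we deduce that $y\leq2\lambda_j^*$ for large $g$. Finally, $\Pi(b)=b+\O(1)$, so $\lambda_j^*=\O(1+j/g)$. Hence $y=\O(1+j/g)$ and $\log(g+\lambda)=\O(\log(g+j))$, and the corollary follows. \qed

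\end{document}
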